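\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\co}[1]{\mathtt{#1}}
\newcommand{\ty}[1]{\mathbf{#1}}
\newcommand{\tm}[1]{\mathit{#1}}
\newcommand{\dat}[1]{\langle #1\rangle}
\newcommand{\cas}[2]{\{\!|\,#1\,|\!\}\cdot #2}
\newcommand{\hd}[1]{\mathrel{\triangleright^{#1}}}
\newcommand{\dai}{\maltese}
\newcommand{\ch}[1]{\overline{#1}}
\newcommand{\tim}{\mathrm{time}}
\newcommand{\Mach}{\mathcal{M}}

\title{Linear Time in System F:\\ Church Data and Stacks of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
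We present a term of System~F that computes the minimum of two Church
numerals $n$ and $m$ in $O(\min(n,m))$ steps of leftmost
$\beta$-reduction. This refutes a conjecture of David (1994). We then prove
that, for every function representable in System~F and every multitape
Turing machine computing it, some typed term is as fast as the machine, up
to a constant factor. Both proofs type data by their finite shape, as Petit
does in the lambda-calculus with constructors, and let the program enlarge
this shape while it runs.
\end{abstract}

\section*{Introduction}

System~F needs no primitive data types, since a number or a word can be
identified with the iterator that it induces~\cite{GLT,BB}. This encoding is
very expressive, but it has the reputation of being slow. No $\lambda$-term
computes the predecessor of a Church numeral in a constant number of
steps~\cite{Parigot}, and an algorithm that takes its data apart at every
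step seems bound to pay for it every time.

The classical test case is the minimum of two numbers. Maurey's term
\[
  \lambda n\,m.\ n\,F\,(\lambda x.\tm{true})\,
  \bigl(m\,F\,(\lambda x.\tm{false})\bigr),
  \qquad\text{where } F=\lambda a\,b.\,b\,a,
\]
compares two Church numerals in $O(\min(n,m))$ steps, by letting them run as
coroutines. Krivine proved that it does not have the expected type in
System~F~\cite{Krivine}. The obvious typed algorithm is quadratic. David
found a typed term that computes the minimum in time
$O(\min(n,m)\log\min(n,m))$, and conjectured that no typed term does so in
time $O(\min(n,m))$~\cite{David}. We know of no later improvement of his
bound.

Our typing of data resembles the way in which Petit~\cite{Petit} types the
lambda-calculus with constructors~\cite{AMR}. In that calculus a case
construct commutes with application, so it reaches the head of a data
structure without visiting the arguments:
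\[
  \cas{\co0\mapsto\co0;\ \co S\mapsto\lambda z.z}{(\co S\,t)}
  \ \to\ (\cas{\co0\mapsto\co0;\ \co S\mapsto\lambda z.z}{\co S})\,t
  \ \to^*\ t .
\]
Petit gives to $\co c\,t_1\dots t_n$ a type $\ty c\,T_1\dots T_n$ that
records its shape. Unions collect several shapes, and existential
quantifiers can hide them. Local access to a data structure is thus typed
without any recursive type.

In this paper we type data by their shape inside System~F. Two difficulties arise.
First, all the states of a loop must have the same type, whereas a local
update changes the shape. We therefore use a redundant stack with $k$
levels, which keeps one finite type through $2^k-1$ operations, at constant
amortised cost. Second, no finite type is large enough for all inputs. We
therefore hide the type of the stack under an existential quantifier.
Adding a level is then an ordinary typed function, which the program can
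iterate.

This refutes David's conjecture (Theorem~\ref{thm:min}). It also gives a
general result: whenever a function is representable in System~F, it is
representable with the running time of any given stack machine or multitape
Turing machine that computes it (Theorem~\ref{thm:main} and
Corollary~\ref{cor:tm}). Inputs and outputs are ordinary Church data, and
only leftmost $\beta$-reduction is used.

\paragraph{Outline:}
Part~\ref{sec:F} fixes the calculus, the measure of time and the machines.
Part~\ref{sec:data} encodes finite data types, and Part~\ref{sec:stacks}
builds stacks from them. Part~\ref{sec:stage} simulates a machine for a
bounded number of steps. Part~\ref{sec:clock} removes the bound and ends
with the two theorems.

\section{System F and its running time}\label{sec:F}

\subsection{Its syntax}

We use System~F in Curry style. Terms are pure $\lambda$-terms, and types
are given by $T,U::=X\mid T\to U\mid\forall X.T$. Besides the rules of the
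simply typed calculus we have
\[
  \frac{\Gamma\vdash t:T}{\Gamma\vdash t:\forall X.T}\
  (X\text{ not free in }\Gamma)
  \qquad\qquad
  \frac{\Gamma\vdash t:\forall X.T}{\Gamma\vdash t:T[U/X]}\ .
\]
We write $\vec T\to U$ for $T_1\to\dots\to T_n\to U$, and $T^n\to U$ when
all the $T_i$ are $T$.

Fix an alphabet $\Sigma=\{1,\dots,p\}$ with $p\geq1$. The Church encoding of
a word $w=a_1\dots a_\ell$ is
\[
  \ch w=\lambda g_1\dots g_p\,y.\ g_{a_1}(\dots(g_{a_\ell}\,y)\dots),
  \quad\text{of type}\quad
  \ty{Word}=\forall Y.\,(Y\to Y)^p\to Y\to Y .
\]
For $p=1$ these are the Church numerals $\ch n$, of type
$\ty{Nat}=\forall Y.(Y\to Y)\to Y\to Y$. A closed term
$t:\ty{Word}^r\to\ty{Word}$ \emph{represents} a function
$\varphi:(\Sigma^*)^r\to\Sigma^*$ when
$t\,\ch{w_1}\dots\ch{w_r}=_\beta\ch{\varphi(\vec w)}$ for all $\vec w$.

\subsection{Its operational semantics}

As in~\cite{David}, $\tim(t)$ is the number of steps in the leftmost
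$\beta$-reduction of $t$ to its normal form. Nearly all our reductions
consist of \emph{weak head} steps $(\lambda x.t)\,u\,\vec v\to
t[u/x]\,\vec v$. We write $t\hd n u$ when $t$ reduces to $u$ in at most $n$
such steps. The following facts are immediate, and we use them without
mention. If $t\hd n u$, then:
\begin{itemize}
\item $t\,\vec v\hd n u\,\vec v$ and $t[v/x]\hd n u[v/x]$;
\item $\lambda\vec x.t$ reduces to $\lambda\vec x.u$ in at most $n$ leftmost
  steps.
\end{itemize}

\subsection{Stack machines}\label{sec:mach}

A \emph{stack machine} $\Mach$ with $r$ inputs has $d\geq r$ stacks over a
finite alphabet $\Delta\supseteq\Sigma\cup\{\#\}$, where $\#\notin\Sigma$.
It also has an output word and a finite set $Q$ of states, with an initial
state $q_0$. Each state carries one of four instructions:
\begin{center}
\begin{tabular}{ll}
  $\mathsf{push}(i,a,q')$ & push $a\in\Delta$ on stack $i$ and go to $q'$;\\
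  $\mathsf{pop}(i,(q_a)_{a\in\Delta})$ & pop stack $i$ and go to $q_a$,
     where $a$ is the letter removed;\\
  $\mathsf{out}(a,q')$ & prefix $a\in\Sigma$ to the output and go to $q'$;\\
  $\mathsf{halt}$ & stop.
\end{tabular}
\end{center}
On input $w_1,\dots,w_r$, the output is initially empty and stack $i$ holds
$w_i\#$, with its top on the left. Here $w_i$ is the empty word for $i>r$.
The machine \emph{computes} $\varphi$ if, on each input $\vec w$, it halts
with output $\varphi(\vec w)$ and never pops an empty stack. We write
$T_\Mach(\vec w)\geq1$ for the number of instructions executed,
$\mathsf{halt}$ included. The machine need not read all its input.

\begin{exa}\label{ex:min}
Take $p=1$ and $r=d=2$. A machine for the minimum pops the first stack, pops
the second, outputs $1$ and starts again. It halts as soon as it has popped
a $\#$. Thus $T_\Mach(n,m)\leq3\min(n,m)+3$.
\end{exa}

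\section{Finite data types}\label{sec:data}

\subsection{An informal presentation}

The inspection of a head constructor does not depend on what lies below it.
To type such an inspection, it is enough to list the possible heads and to
name the types of their arguments. In the notation of~\cite{Petit}, the type
\[
  \ty d_0\,S\ \cup\ \ty d_1\,A\,S\ \cup\ \ty d_2\,A\,A\,S
\]
describes a structure that holds zero, one or two elements of $A$ in front
of an element of $S$. A function can add or remove one of these elements and
hand on the component of type $S$ as it is, even when $S$ is a type
variable. A union of this kind is not recursive, so it can be expressed in
System~F.

\subsection{The formal encoding}

We use Scott's encoding by selectors. For distinct constructors
$\co c_1,\dots,\co c_m$, put
\begin{align*}
  \ty c_1\vec T_1\cup\dots\cup\ty c_m\vec T_m
    &\ =\ \forall Z.\,(\vec T_1\to Z)\to\dots\to(\vec T_m\to Z)\to Z
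    &&(Z\text{ fresh})\\
  \dat{\co c_i\,\vec t\,}
    &\ =\ \lambda z_1\dots z_m.\ z_i\,\vec t
    &&(\vec z\text{ fresh})\\
  \cas{\co c_1\mapsto u_1;\dots;\co c_m\mapsto u_m}{t}
    &\ =\ t\,u_1\dots u_m .
\end{align*}
These are abbreviations. In particular, forming $\dat{\co c_i\,\vec t\,}$
costs no reduction step.

\begin{lem}\label{lem:case}
Let $D=\ty c_1\vec T_1\cup\dots\cup\ty c_m\vec T_m$, and let $\theta$ stand
for $\co c_1\mapsto u_1;\dots;\co c_m\mapsto u_m$.
\begin{enumerate}
\item If $\Gamma\vdash\vec t:\vec T_i$, then
  $\Gamma\vdash\dat{\co c_i\,\vec t\,}:D$.
\item If $\Gamma\vdash t:D$ and $\Gamma\vdash u_i:\vec T_i\to U$ for all
  $i$, then $\Gamma\vdash\cas\theta t:U$.
\item $\cas\theta{\dat{\co c_i\,\vec t\,}}\hd m u_i\,\vec t$, whatever the
  terms $\vec t$ are.
\end{enumerate}
\end{lem}
\begin{proof}
For the first point, generalise over $Z$. For the second, instantiate $Z$
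with $U$. For the third, contract the $m$ redexes that bind $z_1,\dots,z_m$.
\end{proof}

The third point has the same effect as commuting the case construct with
each application and then selecting a branch. We shall need four finite data
types:
\begin{gather*}
  \ty{Let}=\bigcup_{a\in\Delta}a,\qquad
  \ty{St}=\bigcup_{q\in Q}q,\qquad
  \ty{Pair}(A)=\ty{pr}\,A\,A,\\
  \ty{Lev}(A,S)=\ty d_0\,S\cup\ty d_1\,A\,S\cup\ty d_2\,A\,A\,S .
\end{gather*}
In the first two, letters and states serve as constructors without
arguments.

\section{Stacks without recursive types}\label{sec:stacks}

\subsection{The problem of the uniform type}

One could store a stack as nested pairs. But each push would then change its
type, and such a stack could not be the state of an iteration. Instead we
keep at most two elements at the top level. The others are grouped in pairs
and stored in a stack with one level less. The type of a stack over $A$ with
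$k$ levels is thus
\[
  S_0(A)=R,\qquad S_{k+1}(A)=\ty{Lev}\bigl(A,\,S_k(\ty{Pair}(A))\bigr),
\]
where the choice of $S_0(A)$ is immaterial. This is the technique of
recursive slowdown~\cite{KT,Okasaki}, cut at a finite depth. System~F cannot
express $S_k(A)$ as a function of $k$, but it does not need to: the passage
from $k$ to $k+1$ is uniform in the type of the lower stack.

From now on $R$ is a fixed type variable, and $\dai$ is a fixed variable of
type $R$. Operations are written in continuation-passing style, with answers
in $R$. This makes leftmost reduction perform each operation once, when it
is requested. We use $\dai$ to fill the branches that are never executed.

\subsection{Definition of the stacks}

The interface of a stack, with the usual encoding of an abstract
type~\cite{MP}, is
\begin{align*}
  \ty{Push}(A,S)&=A\to S\to(S\to R)\to R\\
  \ty{Pop}(A,S)&=S\to(A\to S\to R)\to R\\
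  \ty{Stack}&=\forall A.\,
    \bigl(\forall S.\ S\to\ty{Push}(A,S)\to\ty{Pop}(A,S)\to R\bigr)\to R .
\end{align*}
Figure~\ref{fig:stack} defines terms $\iota_k$, which package an empty stack
$e_k$ with two operations $\tm{push}_k$ and $\tm{pop}_k$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\begin{align*}
  \mathrm{PUSH}[\tm{push}]=\lambda a\,s\,\kappa.\ \{\!|\
    &\co d_0\mapsto\lambda s'.\ \kappa\,\dat{\co d_1\,a\,s'};\\
    &\co d_1\mapsto\lambda b\,s'.\ \kappa\,\dat{\co d_2\,a\,b\,s'};\\
    &\co d_2\mapsto\lambda b\,c\,s'.\ \tm{push}\,\dat{\co{pr}\,b\,c}\,s'\,
       (\lambda s''.\,\kappa\,\dat{\co d_1\,a\,s''})\ |\!\}\cdot s\\[1ex]
  \mathrm{POP}[\tm{pop}]=\lambda s\,\kappa.\ \{\!|\
    &\co d_0\mapsto\lambda s'.\ \tm{pop}\,s'\,\bigl(\lambda v\,s''.\,
       \cas{\co{pr}\mapsto\lambda b\,c.\,
         \kappa\,b\,\dat{\co d_1\,c\,s''}}{v}\bigr);\\
    &\co d_1\mapsto\lambda b\,s'.\ \kappa\,b\,\dat{\co d_0\,s'};\\
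    &\co d_2\mapsto\lambda b\,c\,s'.\
       \kappa\,b\,\dat{\co d_1\,c\,s'}\ |\!\}\cdot s
\end{align*}
\begin{align*}
  e_0&=\dai & \tm{push}_0&=\lambda a\,s\,\kappa.\,\dai
    & \tm{pop}_0&=\lambda s\,\kappa.\,\dai\\
  e_{k+1}&=\dat{\co d_0\,e_k} & \tm{push}_{k+1}&=\mathrm{PUSH}[\tm{push}_k]
    & \tm{pop}_{k+1}&=\mathrm{POP}[\tm{pop}_k]
\end{align*}
\begin{gather*}
  \tm{Next}=\lambda\iota\,\kappa.\ \iota\,
    \bigl(\lambda e\,\tm{push}\,\tm{pop}.\ \kappa\ \dat{\co d_0\,e}\
    \mathrm{PUSH}[\tm{push}]\ \mathrm{POP}[\tm{pop}]\bigr)\\
  \iota_0=\lambda\kappa.\ \kappa\,e_0\,\tm{push}_0\,\tm{pop}_0
  \qquad\qquad \iota_{k+1}=\tm{Next}\,\iota_k
\end{gather*}
\end{minipage}}
\caption{Stacks with $k$ levels.}\label{fig:stack}
\end{figure}

\begin{lem}\label{lem:next}
In the context $\dai:R$ we have $\iota_0:\ty{Stack}$ and
$\tm{Next}:\ty{Stack}\to\ty{Stack}$. Moreover, for every term $\kappa$,
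\[
  \iota_k\,\kappa\ \hd{5k+1}\ \kappa\,e_k\,\tm{push}_k\,\tm{pop}_k .
\]
\end{lem}
\begin{proof}
To type $\iota_0$, instantiate $S$ with $R$ in the type of $\kappa$.

To type $\tm{Next}$, fix $A$ and instantiate $\iota$ at $\ty{Pair}(A)$. Let
$S$ be fresh, and assume $e:S$, $\tm{push}:\ty{Push}(\ty{Pair}(A),S)$ and
$\tm{pop}:\ty{Pop}(\ty{Pair}(A),S)$. With $S'=\ty{Lev}(A,S)$,
Lemma~\ref{lem:case} gives
\[
  \dat{\co d_0\,e}:S',\qquad
  \mathrm{PUSH}[\tm{push}]:\ty{Push}(A,S'),\qquad
  \mathrm{POP}[\tm{pop}]:\ty{Pop}(A,S') .
\]
Instantiating $\kappa$ at $S'$ yields the type $R$. The variable $S$ is not
free in the types of $\iota$ and $\kappa$, so we can generalise the argument
of $\iota$ over $S$. Finally $A$ is not free in the type of $\iota$, so we
can generalise the abstraction on $\kappa$ over $A$.

The reduction is obtained by induction on $k$. It takes one step for $k=0$.
For $k+1$, two steps unfold $\tm{Next}$, at most $5k+1$ steps open
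$\iota_k$, and three steps bind $e$, $\tm{push}$ and $\tm{pop}$.
\end{proof}

\subsection{The cost of a history}

A \emph{history} is a finite sequence of operations, each of the form
``push $a$'' for some term $a$, or ``pop''. We require that, when it is
performed on an initially empty list, it never pops the empty list.

\begin{prop}\label{prop:history}
Let $o_1,\dots,o_N$ be a history with $N<2^k$. There are terms
$s_0=e_k,s_1,\dots,s_N$ and integers $c_1,\dots,c_N$, of sum at most $22N$,
such that for every $j$ and every term $\kappa$:
\begin{align*}
  \tm{push}_k\,a\,s_{j-1}\,\kappa&\ \hd{c_j}\ \kappa\,s_j
    &&\text{if $o_j$ pushes $a$,}\\
  \tm{pop}_k\,s_{j-1}\,\kappa&\ \hd{c_j}\ \kappa\,a\,s_j
    &&\text{if $o_j$ is a pop that removes $a$.}
\end{align*}
\end{prop}
\begin{proof}
We proceed by induction on $k$. For $k=0$ the history is empty.

Assume $N<2^{k+1}$. We split the current list into a \emph{buffer} of at
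most two elements, followed by the components of a \emph{lower list} of
terms $\dat{\co{pr}\,b\,c}$. Both are empty at the start. An operation acts
on the buffer alone, except in two cases, which we call \emph{carries}.
\begin{itemize}
\item If $a$ is pushed while the buffer is $b,c$, then
  $\dat{\co{pr}\,b\,c}$ is pushed on the lower list and the buffer becomes
  $a$.
\item If a pop occurs while the buffer is empty, then some
  $\dat{\co{pr}\,b\,c}$ is popped from the lower list, $b$ is returned and
  the buffer becomes $c$. The lower list is not empty here, because the
  whole list is not.
\end{itemize}
So the carries form a history for the lower list. Let $N'$ be its length.

A carry leaves exactly one element in the buffer, and an operation on a
buffer of one element is not a carry. The first operation is a push on an
empty buffer, so it is not a carry either. Hence each carry comes just after
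an operation that is not a carry, and $N'\leq N/2<2^k$. The induction
hypothesis provides terms $s'_0=e_k,\dots,s'_{N'}$ and costs of sum at most
$22N'$.

Suppose that after $o_j$ the buffer is $b_1,\dots,b_n$ and there have been
$j'$ carries. Put $s_j=\dat{\co d_n\,b_1\dots b_n\,s'_{j'}}$. In particular
$s_0=e_{k+1}$. The six branches in Fig.~\ref{fig:stack} perform exactly the
updates described above. By Lemma~\ref{lem:case}, they have the following
costs, where $c'$ is the cost of the carry in the lower history:
\[
\begin{array}{l|ccc}
  \text{elements in the buffer}&0&1&2\\\hline
  \text{push}&7&8&10+c'\\
  \text{pop}&11+c'&7&8
\end{array}
\]
The total is at most $11N+22N'\leq22N$.
\end{proof}

\section{Bounded simulation}\label{sec:stage}

In this part and the next one, $\Mach$ is a fixed stack machine that
computes a function $\varphi$. Constants in the notation $O(\cdot)$ never
depend on the input, nor on $k$. The variables $x_1,\dots,x_r:\ty{Word}$
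stand for the inputs, and the variables $f_1,\dots,f_p:R\to R$ are used to
write the output. For a word $w=a_1\dots a_\ell$ we put
$f_w=f_{a_1}(\dots(f_{a_\ell}\,\dai)\dots)$, so that
$\ch w=\lambda\vec f\,\dai.\,f_w$.

\subsection{Iterators}

Define terms $\tau_k:\ty{Nat}$ and $\tm{Dbl}:\ty{Nat}\to\ty{Nat}$ by
\[
  \tau_0=\lambda g\,y.\,g\,y,\qquad
  \tm{Dbl}=\lambda\tau\,g\,y.\ \tau\,g\,(\tau\,g\,y),\qquad
  \tau_{k+1}=\tm{Dbl}\,\tau_k .
\]

\begin{lem}\label{lem:iter}
Let $B=2^k$. For all terms $g$ and $y$, there are terms
$y_0=\tau_k\,g\,y,\ y_1,\dots,y_B=y$ such that $y_j\hd{c_j}g\,y_{j+1}$ for
all $j<B$, with $\sum_jc_j\leq5B-3$.
\end{lem}
\begin{proof}
For $k=0$ we have $\tau_0\,g\,y\hd2g\,y$. For $k+1$ we have
$\tau_{k+1}\,g\,y\hd3\tau_k\,g\,y'$ with $y'=\tau_k\,g\,y$. Concatenate the
sequences given by the induction hypothesis for $y'$ and for $y$, and
replace the first term by $\tau_{k+1}\,g\,y$. The total cost is at most
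$3+2(5B-3)=10B-3$.
\end{proof}

\subsection{Definition of a stage}

A \emph{stage} copies the first $2^k$ letters of each input to a stack, then
runs the machine for at most $2^k$ instructions. If the machine has not
halted, it gives control to a variable $z$. An input may be much longer than
$2^k$, so its traversal has to be interrupted. For this we use another stack
as a counter. The terms are given in Fig.~\ref{fig:stage}, where $x_i$
denotes the encoding of the empty word for $i>r$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Loading an input}
\begin{align*}
  \tm{mark}&=\lambda\kappa\,s.\ \tm{push}\,\dat1\,s\,\kappa\\
  \tm{stop}&=\lambda s\,\kappa.\ \tm{push}\,\dat\#\,e\,\kappa\\
  \tm{read}_a&=\lambda v\,s\,\kappa.\ \tm{pop}\,s\,\bigl(\lambda b\,s'.\
     \{\!|\ \#\mapsto\tm{stop}\,s'\,\kappa;\\
   &\hspace{10em}\text{any other letter}\mapsto
     v\,s'\,(\lambda s''.\,\tm{push}\,\dat a\,s''\,\kappa)\ |\!\}\cdot b\bigr)\\
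  \mathrm{LOAD}_i[\kappa]&=\tm{push}\,\dat\#\,e\,\bigl(\tau\ \tm{mark}\
     (\lambda s.\ x_i\,\tm{read}_1\dots\tm{read}_p\,
       \tm{stop}\,s\,\kappa)\bigr)
\end{align*}
\textbf{Executing an instruction}
\[
  \tm{step}=\lambda\kappa\,v\,s_1\dots s_d\,o.\
    \cas{q\mapsto J_q\ \ (q\in Q)}{v}
\]
\[
\begin{array}{l@{\qquad}l}
  \text{instruction of }q& J_q\\\hline
  \mathsf{push}(i,a,q')&\tm{push}\,\dat a\,s_i\,
     (\lambda s_i.\ \kappa\,\dat{q'}\,s_1\dots s_d\,o)\\
  \mathsf{pop}(i,(q_a)_a)&\tm{pop}\,s_i\,\bigl(\lambda b\,s_i.\
     \cas{a\mapsto\kappa\,\dat{q_a}\,s_1\dots s_d\,o\ \ (a\in\Delta)}{b}\bigr)\\
  \mathsf{out}(a,q')&\kappa\,\dat{q'}\,s_1\dots s_d\,(f_a\,o)\\
  \mathsf{halt}&o
\end{array}
\]
\textbf{The stage}
\begin{align*}
  \tm{run}&=\tau\ \tm{step}\ (\lambda v\,s_1\dots s_d\,o.\,z)\
     \dat{q_0}\,s_1\dots s_d\,\dai\\
  \tm{Stage}&=\iota\,\bigl(\lambda e\,\tm{push}\,\tm{pop}.\
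     \mathrm{LOAD}_1[\lambda s_1.\ \dots\
     \mathrm{LOAD}_d[\lambda s_d.\,\tm{run}]\dots]\bigr)
\end{align*}
\end{minipage}}
\caption{One stage of the simulation. The binders of $\tm{Stage}$ capture
the variables $e$, $\tm{push}$, $\tm{pop}$ and $s_i$ of the terms defined
above it.}\label{fig:stage}
\end{figure}

\begin{lem}\label{lem:stage-type}
$\tm{Stage}$ has type $R$ in the context
\[
  \vec x:\ty{Word},\quad \vec f:R\to R,\quad \dai:R,\quad
  \iota:\ty{Stack},\quad \tau:\ty{Nat},\quad z:R .
\]
\end{lem}
\begin{proof}
Instantiate $\iota$ at $\ty{Let}$. Let $S$ be fresh, with $e:S$,
$\tm{push}:\ty{Push}(\ty{Let},S)$ and $\tm{pop}:\ty{Pop}(\ty{Let},S)$. Put
$V=S\to(S\to R)\to R$ and $K=\ty{St}\to S^d\to R\to R$. Then
\[
  \tm{mark}:(S\to R)\to S\to R,\qquad \tm{stop}:V,\qquad
  \tm{read}_a:V\to V,\qquad \tm{step}:K\to K .
\]
If $\kappa:S\to R$, then $\mathrm{LOAD}_i[\kappa]:R$, by instantiating
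$\tau$ at $S\to R$ and $x_i$ at $V$. If $s_1,\dots,s_d:S$, then
$\tm{run}:R$, by instantiating $\tau$ at $K$. We conclude by generalising
the argument of $\iota$ over $S$.
\end{proof}

\subsection{The cost of a stage}

\begin{prop}\label{prop:stage}
There is a constant $c$ such that, for all inputs $\vec w$ and all $k$,
\[
  \tm{Stage}\,[\ch{w_1}/x_1,\dots,\ch{w_r}/x_r,\ \iota_{k+3}/\iota,\
    \tau_k/\tau]
  \ \hd{c\,2^k}\
  \begin{cases}
    f_{\varphi(\vec w)}&\text{if }T_\Mach(\vec w)\leq2^k,\\
    z&\text{otherwise.}
  \end{cases}
\]
\end{prop}
\begin{proof}
Let $B=2^k$ and $T=T_\Mach(\vec w)$. By Lemma~\ref{lem:next}, the first
$5(k+3)+4=O(B)$ steps replace $e$, $\tm{push}$ and $\tm{pop}$ by $e_{k+3}$,
$\tm{push}_{k+3}$ and $\tm{pop}_{k+3}$.

\emph{The histories.} For each $i\leq d$ we consider two histories, in which
a letter $a$ is represented by $\dat a$.
\begin{itemize}
\item The \emph{counter} pushes $\#$, pushes $1$ exactly $B$ times, and then
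  pops $\min(|w_i|,B+1)$ times.
\item The \emph{work stack} pushes $\#$, and then the first $\min(|w_i|,B)$
  letters of $w_i$ in reverse order. It continues with the operations that
  the first $\min(T,B)$ instructions of $\Mach$ perform on stack $i$.
\end{itemize}
These instructions include at most $B$ pops. So if $w_i$ has been truncated,
they never go below its first $B$ letters. In all cases, the pops of the
work stack succeed and return the same letters as in the run of $\Mach$.

Each history has at most $2B+2<2^{k+3}$ operations, so
Proposition~\ref{prop:history} applies. Together, the $2d$ histories cost
$O(B)$ steps. It remains to check that the reduction follows them, with
$O(B)$ further steps.

\emph{Loading.} Consider $\mathrm{LOAD}_i[\kappa]$, with
$w_i=a_1\dots a_\ell$ and $n=\min(\ell,B)$. It first pushes $\#$ on $e$. By
Lemma~\ref{lem:iter}, it then calls $\tm{mark}$ exactly $B$ times, which
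fills the counter. After $p+2$ more steps we reach $v_0\,s\,\kappa_0$, where
$s$ is the counter and
\[
  v_j=\tm{read}_{a_{j+1}}(\dots(\tm{read}_{a_\ell}\,\tm{stop})\dots),\qquad
  \kappa_0=\kappa,\qquad
  \kappa_{j+1}=\lambda s''.\,\tm{push}\,\dat{a_{j+1}}\,s''\,\kappa_j .
\]
For $j<n$, the term $v_j\,s\,\kappa_j$ pops a $1$ from the counter and
reduces to $v_{j+1}\,s'\,\kappa_{j+1}$, where $s'$ is the new counter. For
$j=n$ there are two cases. If $n=\ell$, then $v_n=\tm{stop}$. Otherwise
$n=B$, and one more pop returns $\#$. In both cases $\tm{stop}$ is called
with the continuation $\kappa_n$. It starts the work stack by pushing $\#$
on $e$. The continuations $\kappa_n,\dots,\kappa_1$ then push
$a_n,\dots,a_1$, and the result is passed to $\kappa$.

Apart from the stack operations and the steps counted in
Lemma~\ref{lem:iter}, each mark and each letter costs a bounded number of
steps. So loading all the inputs costs $O(B)$.

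\emph{Running.} Let $y_0,\dots,y_B$ be given by Lemma~\ref{lem:iter} for
$g=\tm{step}$ and $y=\lambda v\,\vec s\,o.\,z$. We claim that, if $\Mach$
has executed $j\leq B$ instructions without halting, then the reduction
reaches
\[
  y_j\,\dat q\,s_1\dots s_d\,f_w .
\]
Here $q$ is the state of $\Mach$, $w$ is its current output, and $s_i$ is
the current term of the history of the $i$-th work stack. This holds for
$j=0$. For $j<B$ the term reduces to
$\tm{step}\,y_{j+1}\,\dat q\,\vec s\,f_w$, and then to the corresponding
instance of $J_q$. If the instruction is $\mathsf{halt}$, this instance is
$f_w$, with $w=\varphi(\vec w)$. Otherwise it performs at most one stack
operation and a bounded number of other steps, and reaches the term claimed
for $j+1$.

Hence we obtain $f_{\varphi(\vec w)}$ if $T\leq B$. If $T>B$ we reach
$y_B\,\dat q\,\vec s\,f_w$, which reduces to $z$ in $d+2$ steps. In both
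cases the cost is $O(B)$.
\end{proof}

\section{Clocks}\label{sec:clock}

We now run the stages $k=0,1,2,\dots$ until one succeeds. System~F has no
unbounded loop, so a typed term must drive this search. We cannot afford to
compute a bound beforehand, since this could take much longer than the run
of the machine. The bound has to be produced one tick at a time.

\subsection{Driving the stages}

Put $L=\ty{Stack}\to\ty{Nat}\to R$.

\begin{defi}\label{def:clock}
A \emph{clock} is a term $C$, of type $L$ in the context
$\vec x:\ty{Word},\ \tm{tk}:L\to L,\ \tm{fin}:L$, for which there is a
constant $\gamma$ with the following property. For every input $\vec w$,
there are terms $C_0=C[\ch{w_1}/x_1,\dots,\ch{w_r}/x_r],\ C_1,\dots,C_N$
such that
\[
  C_j\hd\gamma\tm{tk}\,C_{j+1}\quad(j<N),\qquad\qquad
  C_N\hd\gamma\tm{fin} .
\]
We call $N$ the \emph{length} of $C$ on $\vec w$.
\end{defi}

Let $C$ be a clock, and let $E$ be a term of type $R$ in the context
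$\vec x:\ty{Word},\ \vec f:R\to R,\ \dai:R$. The term $E$ will be used if
the clock runs out. Put
\begin{align*}
  \tm{Tick}&=\lambda l\,\iota\,\tau.\
    \tm{Stage}\,[\,l\,(\tm{Next}\,\iota)\,(\tm{Dbl}\,\tau)\,/z]\\
  \mathrm{MAIN}[C,E]&=\lambda\vec x\,\vec f\,\dai.\
    C[\tm{Tick}/\tm{tk},\ (\lambda\iota\,\tau.\,E)/\tm{fin}]\ \iota_3\ \tau_0 .
\end{align*}

\begin{lem}\label{lem:main}
The term $\mathrm{MAIN}[C,E]$ is closed and has type
$\ty{Word}^r\to\ty{Word}$. Let $\vec w$ be an input, let
$T=T_\Mach(\vec w)$, and let $N$ be the length of $C$ on $\vec w$. Let $k$
be the least integer such that $T\leq2^k$. Then
$\mathrm{MAIN}[C,E]\,\ch{w_1}\dots\ch{w_r}$ reduces in $O(T)$ leftmost steps
\begin{enumerate}
\item to $\ch{\varphi(\vec w)}$, if $k<N$;
\item to $\lambda\vec f\,\dai.\ E[\ch{w_1}/x_1,\dots,\ch{w_r}/x_r]$, if
  $N\leq k$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:next} and~\ref{lem:stage-type}, $\tm{Tick}$ has type
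$L\to L$. So the body of $\mathrm{MAIN}[C,E]$ has type $R$. The types of the
variables $\vec x$ are closed, so we can generalise over $R$ after
abstracting $\vec f$ and $\dai$.

The first $r$ steps substitute the inputs. Under $\lambda\vec f\,\dai$ we
then have $C'_0\,\iota_3\,\tau_0$, where $C'_j$ is $C_j$ after the
substitutions for $\tm{tk}$, $\tm{fin}$ and $\vec x$. For $j<N$, the term
$C'_j\,\iota_{j+3}\,\tau_j$ reduces in at most $\gamma+3$ weak head steps to
the term of Proposition~\ref{prop:stage} for the index $j$, with $z$
replaced by
\[
  C'_{j+1}\,(\tm{Next}\,\iota_{j+3})\,(\tm{Dbl}\,\tau_j)
  \ =\ C'_{j+1}\,\iota_{j+4}\,\tau_{j+1} .
\]
In at most $c\,2^j$ more steps we obtain this last term if $j<k$, and
$f_{\varphi(\vec w)}$ if $j=k$. If $N\leq k$, we arrive at
$C'_N\,\iota_{N+3}\,\tau_N$, which reduces to the instance of $E$ in at most
$\gamma+2$ steps.

In both cases only stages of index at most $k$ are executed. Since
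$2^k<2T$, their total cost is at most
$(\gamma+3+c)\,2^{k+1}<4(\gamma+3+c)\,T$.
\end{proof}

\begin{exa}\label{ex:clock}
For $p=1$, the term
$\tm{tk}\,(\tm{tk}\,(\tm{tk}\,(x_1\,\tm{tk}\,\tm{fin})))$ is a clock with
$\gamma=2$. Its length is $n+3$ when the first input is $n$.
\end{exa}

This example is all that we need for the minimum. The next section is only
used for the general theorem.

\subsection{A clock from a typed term}

We turn any typed program into a clock that ticks at each step of its own
evaluation. To do so we insert $\tm{tk}$ in the call-by-name
continuation-passing translation~\cite{Plotkin,HL}.

The source of the translation is System~F in Church style, with terms
\[
  M,M'::=x\mid\lambda x{:}T.M\mid M\,M'\mid\Lambda X.M\mid M\,T .
\]
We write $|M|$ for the pure term obtained by erasing all types, type
abstractions and type applications. Every Curry-style derivation of $t:T$
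gives a term $M:T$ with $|M|=t$. Well-typed Church-style terms are strongly
normalising~\cite{GLT}. We assume that source terms use neither the type
variable $R$ nor the variables $\tm{tk}$ and $\tm{fin}$. The translation is
defined in Fig.~\ref{fig:cps}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\begin{gather*}
  T^*=(T^\circ\to L)\to L\\
  X^\circ=X\qquad (T\to U)^\circ=T^*\to U^*\qquad
  (\forall X.T)^\circ=\forall X.\,T^*
\end{gather*}
\begin{align*}
  [x]&=x\\
  [\lambda x{:}T.M]&=\lambda\kappa.\
     \tm{tk}\,\bigl(\kappa\,(\lambda x.[M])\bigr)
  &[M\,M']&=\lambda\kappa.\
     \tm{tk}\,\bigl([M]\,(\lambda v.\,v\,[M']\,\kappa)\bigr)\\
  [\Lambda X.M]&=\lambda\kappa.\ \tm{tk}\,\bigl(\kappa\,[M]\bigr)
  &[M\,T]&=\lambda\kappa.\
     \tm{tk}\,\bigl([M]\,(\lambda v.\,v\,\kappa)\bigr)
\end{align*}
\end{minipage}}
\caption{Translation with ticks.}\label{fig:cps}
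\end{figure}

\begin{lem}\label{lem:cps-type}
If $\Gamma\vdash M:T$, then $\Gamma^*,\ \tm{tk}:L\to L\vdash[M]:T^*$.
\end{lem}
\begin{proof}
By induction on $M$, with $\kappa:T^\circ\to L$ in each clause. For
$\Lambda X.M$, generalise $[M]$ over $X$, which is free neither in
$\Gamma^*$, nor in $L$, nor in the type of $\kappa$. For $M\,U$, instantiate
$v$ at $U^\circ$ and use the equality
$(T[U/X])^*=T^*[U^\circ/X]$. The other cases are direct.
\end{proof}

At run time we are given $\ch w$, and not its translation. We shall produce
the translation lazily, which calls for a slightly larger relation. We
define by induction on $M$ when a pure term $P$ \emph{simulates} $M$.
\begin{itemize}
\item A variable is simulated by itself only.
\item Any other term $M$ is simulated by $P$ if $P\hd{p+2}P'$, where $P'$ is
  the right-hand side of the clause for $M$ in Fig.~\ref{fig:cps}, with the
  translations of the immediate subterms replaced by terms that simulate
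  them.
\end{itemize}
In particular $[M]$ simulates $M$.

\begin{lem}\label{lem:sim-subst}
If $P$ simulates $M$ and $P'$ simulates $M'$, then $P[P'/x]$ simulates
$M[M'/x]$, and $P$ simulates $M[T/X]$.
\end{lem}
\begin{proof}
By induction on $M$. The relation $\hd{p+2}$ is stable under substitution,
and the clauses do not depend on the types that occur in $M$.
\end{proof}

\begin{lem}\label{lem:input}
There is a term $W$, of type $\ty{Word}^*$ in the context
$x:\ty{Word},\ \tm{tk}:L\to L$, with the following property. For every word
$w$, the term $W[\ch w/x]$ simulates a closed term $\hat w:\ty{Word}$ such
that $|\hat w|=\ch w$.
\end{lem}
\begin{proof}
Take $g_1,\dots,g_p:Y\to Y$ and $y:Y$, and let $y^+=(\Lambda Z.\,y)\,Y$.
This term has type $Y$ and erases to $y$, but it is not a variable. For
$w=a_1\dots a_\ell$, put
\[
  \hat w=\Lambda Y.\,\lambda\vec g\,y.\
    g_{a_1}(\dots(g_{a_\ell}\,y^+)\dots) .
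\]
Let $h_a=\lambda u.\,[g_a\,u]$, which has type $Y^*\to Y^*$. We obtain $W$
from $[\Lambda Y.\,\lambda\vec g\,y.\,u]$ by replacing the variable $u$ with
$x\,h_1\dots h_p\,[y^+]$, the variables $\vec g$ and $y$ being captured. The
inserted term has type $Y^*$, by instantiating $x$ at $Y^*$. So
$W:\ty{Word}^*$, as in Lemma~\ref{lem:cps-type}.

One step turns $h_a\,P$ into the clause for an application, with subterms
$g_a$ and $P$. By induction on $\ell$, the term
$h_{a_1}(\dots(h_{a_\ell}\,[y^+])\dots)$ therefore simulates
$g_{a_1}(\dots(g_{a_\ell}\,y^+)\dots)$, with at most one step at the root.
The term $\ch w\,h_1\dots h_p\,[y^+]$ reduces to it in $p+1$ steps, and so
it simulates the same term. The clauses for the binders complete the proof.
\end{proof}

\begin{prop}\label{prop:clock}
Let $t$ represent $\varphi$. There is a clock whose length on every input
$\vec w$ is at least $\tim(t\,\ch{w_1}\dots\ch{w_r}\,\vec f\,\dai)$.
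\end{prop}
\begin{proof}
Choose a closed Church-style term $\hat t:\ty{Word}^r\to\ty{Word}$ that
erases to $t$. Let $O$ be a fresh type variable, let $\star:O$ be a
variable, and let $I=\lambda y{:}O.\,y$. Put
\[
  M=\hat t\,u_1\dots u_r\,O\,\underbrace{I\dots I}_{p}\,\star,
  \qquad\qquad
  C^-=[M]\bigl[W[x_1/x]/u_1,\dots,W[x_r/x]/u_r\bigr]\ \kappa_0 .
\]
By Lemmas~\ref{lem:cps-type} and~\ref{lem:input}, $C^-$ has type $L$ when
$\star:O^*$ and $\kappa_0:O\to L$. Our clock $C$ is obtained from $C^-$ by
substituting $\lambda\kappa.\,\tm{fin}$ for $\star$, and
$\lambda v.\,\tm{fin}$ for $\kappa_0$. Fix an input $\vec w$, and let
$M_0=M[\hat w_1/u_1,\dots,\hat w_r/u_r]$.

\emph{Evaluation of $M_0$.} We use states $(M',\pi)$, where $\pi$ is a list
of terms and types. Such a state stands for the term $M'\pi$, that is, $M'$
applied to the elements of $\pi$. The transitions are
\begin{align*}
  (M'M'',\ \pi)&\to(M',\ M''\cdot\pi)
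  &(\lambda x{:}T.M',\ M''\cdot\pi)&\to(M'[M''/x],\ \pi)\\
  (M'\,T,\ \pi)&\to(M',\ T\cdot\pi)
  &(\Lambda X.M',\ T\cdot\pi)&\to(M'[T/X],\ \pi) .
\end{align*}
Those on the right reduce $M'\pi$. Those on the left preserve $M'\pi$ and
decrease the size of the first component. By strong normalisation, the
evaluation of $M_0$ from the empty list stops after some number $N$ of
transitions. The type $O$ is atomic and $\star$ is the only free variable,
so the last state is $\star$ with the empty list.

\emph{Lower bound on $N$.} Let
$U=t\,\ch{w_1}\dots\ch{w_r}\,\vec f\,\dai$. Its normal form is
$f_{\varphi(\vec w)}$. So its leftmost reduction consists of weak head steps
that lead either to $\dai$ or to a term $f_a\,U'$, and in the second case it
continues inside $U'$ in the same way. Now $|M_0|$ is $U$ with the identity
for each $f_a$ and with $\star$ for $\dai$. Hence its weak head reduction to
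$\star$ has length $\tim(U)+|\varphi(\vec w)|$. A transition on a $\lambda$
is a weak head step of the erased term, and the other transitions do not
change the erased term. Therefore $N\geq\tim(U)$.

\emph{Ticks.} We extend simulation to lists. The empty list is simulated by
$\kappa_0$. If $K$ simulates $\pi$ and $P''$ simulates $M''$, then
$\lambda v.\,v\,P''K$ simulates $M''\cdot\pi$, and $\lambda v.\,v\,K$
simulates $T\cdot\pi$. We say that a term $D$ \emph{tracks} $(M',\pi)$ if
$D\hd2P\,K$ for some $P$ and $K$ that simulate $M'$ and $\pi$. By
Lemmas~\ref{lem:sim-subst} and~\ref{lem:input}, the instance of $C^-$ at
$\vec w$ tracks the initial state.

Assume that $D$ tracks a state that has a successor. The first component of
this state is not a variable, so $D\hd{p+5}\tm{tk}\,D'$. According to the
transition, $D'$ has one of four forms, where $P'$ simulates the function or
the body, and $P''$ simulates the argument.
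\begin{itemize}
\item For an application to a term, $D'=P'\,(\lambda v.\,v\,P''K)$.
\item For an application to a type, $D'=P'\,(\lambda v.\,v\,K)$.
\item For a $\lambda$, we have $K=\lambda v.\,v\,P''K'$ and
  $D'=K\,(\lambda x.P')\hd2P'[P''/x]\,K'$.
\item For a $\Lambda$, we have $K=\lambda v.\,v\,K'$ and
  $D'=K\,P'\hd1P'\,K'$.
\end{itemize}
In each case $D'$ tracks the next state, by Lemma~\ref{lem:sim-subst} in the
last two. After $N$ ticks we get a term that reduces to $\star\,\kappa_0$ in
at most two steps. Substituting for $\star$ and $\kappa_0$ shows that $C$ is
a clock of length $N$ on $\vec w$, with $\gamma=p+5$.
\end{proof}

\subsection{Results from the simulation}

We first answer David's question.

\begin{thm}\label{thm:min}
There are a closed term $\tm{Min}$, of type
$\ty{Nat}\to\ty{Nat}\to\ty{Nat}$ in System~F, and a constant $c$ such that,
for all $n$ and $m$, the term $\tm{Min}\ \ch n\ \ch m$ reduces to
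$\ch{\min(n,m)}$ in at most $c\,(\min(n,m)+1)$ leftmost $\beta$-steps.
\end{thm}
\begin{proof}
Take $\tm{Min}=\mathrm{MAIN}[C,\dai]$, for the machine of
Example~\ref{ex:min} and the clock $C$ of Example~\ref{ex:clock}. We have
$T\leq3\min(n,m)+3\leq3n+3\leq2^{n+2}$. Hence $k\leq n+2<n+3=N$, and the
first case of Lemma~\ref{lem:main} applies.
\end{proof}

In general we let the machine race against a typed program for the same
function. The typed program can only win when it is the faster of the two.

\begin{thm}\label{thm:main}
Let $\varphi:(\Sigma^*)^r\to\Sigma^*$ be representable in System~F, and let
$\Mach$ be any stack machine that computes $\varphi$. There are a closed
term $t':\ty{Word}^r\to\ty{Word}$ that represents $\varphi$ and a constant
$c$ such that, for all $\vec w$,
\[
  \tim(t'\,\ch{w_1}\dots\ch{w_r})\ \leq\ c\cdot T_\Mach(\vec w) .
\]
\end{thm}
\begin{proof}
Let $t$ represent $\varphi$, let $C$ be the clock of
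Proposition~\ref{prop:clock}, and put
$t'=\mathrm{MAIN}[C,\ t\,\vec x\,\vec f\,\dai]$. In the first case of
Lemma~\ref{lem:main} there is nothing more to prove. In the second case,
$O(T)$ steps lead to
$\lambda\vec f\,\dai.\ t\,\ch{w_1}\dots\ch{w_r}\,\vec f\,\dai$. By
Proposition~\ref{prop:clock}, this term reaches its normal form
$\ch{\varphi(\vec w)}$ in at most $N$ leftmost steps. Finally
$N\leq k\leq T$.
\end{proof}

For Turing machines we assume that each input has its own tape, with the
head on its first letter, and that the output is written on an initially
blank tape.

\begin{cor}\label{cor:tm}
If $\varphi$ is representable in System~F, and is computed in time
$T(\vec w)$ by a deterministic multitape Turing machine, then some typed
term represents $\varphi$ and runs in $O(T(\vec w)+1)$ leftmost
$\beta$-steps.
\end{cor}
\begin{proof}
Represent each tape by two stacks, one for the cells to the left of the head
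and one for the remaining cells. A popped $\#$ is pushed back and read as a
blank. One move of the Turing machine then takes a bounded number of
instructions. At the end, the output is emitted from right to left in
$O(T(\vec w)+1)$ instructions. We conclude by Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
Nothing is assumed about the running time of the machine. It need not be
bounded by a representable function, and it may be smaller than the length
of the input. There is no conflict with Parigot's lower bound~\cite{Parigot},
since a machine also needs about $n$ steps to write the predecessor of $n$
in unary.
\end{rem}

\section*{Conclusion}

System~F computes the minimum of two Church numerals as fast as Maurey's
untyped term compares them, up to a constant factor. More generally, it
loses only a constant factor against multitape machines, on every function
that it can represent. The slow predecessor of Church numerals is thus no
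obstacle to these algorithms: a computation of a given length needs only a
finite type for its data, and a typed program can build that type in
negligible time.

\paragraph{Related works.}
The minimum problem was studied by Colson, who showed that no first-order
primitive recursive algorithm solves it in time
$O(\min(n,m))$~\cite{Colson}. Colson and Fredholm proved a similar
limitation for G\"odel's system~T under call-by-value~\cite{CF}. The closest
work to ours is David's~\cite{David}. His algorithm already counts in binary
and compares its inputs with growing powers of two, and our sequence of
stages follows this idea. The logarithm disappears because our counters have
finite types, built at run time, so that an operation need not traverse
them.

From Petit~\cite{Petit} we take the notation for case analysis and unions of
finite shapes. We do not use her reducibility model. The redundant stack is
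a simple instance of the recursive slowdown of Kaplan and Tarjan~\cite{KT},
in the form with nested pairs found in Okasaki's book~\cite{Okasaki}. The
translation of Fig.~\ref{fig:cps} is, apart from its ticks, that of
Plotkin~\cite{Plotkin} as typed by Harper and Lillibridge~\cite{HL}.

In the untyped calculus, a simulation of Turing machines with linear
overhead is given by Dal~Lago and Accattoli~\cite{DLA}. It uses Scott-encoded
words and a fixed-point combinator. In typed settings, efficient encodings
are usually obtained by extending the type system, for instance with
recursive types~\cite{Parigot,SU,SF} or with the constructs of
Cedille~\cite{JS}. Our results need no extension.

\paragraph{Future works.}
Our cost bounds for stacks are amortised, and it would be interesting to
obtain a bound for each single operation.

A more difficult question is whether the machine of Theorem~\ref{thm:main}
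can be replaced by an arbitrary untyped $\lambda$-term. Leftmost reduction
can be simulated by Turing machines with polynomial overhead~\cite{ADL}, so
the price of typing is at most polynomial in the number of steps and the
size of the input and output. We do not know whether it is a constant
factor. Our method would need persistent trees in place of stacks.

\begin{thebibliography}{99}

\bibitem{ADL} B.~Accattoli and U.~Dal~Lago.
(Leftmost-outermost) beta reduction is invariant, indeed.
\emph{Logical Methods in Computer Science}, 12(1), 2016.

\bibitem{AMR} A.~Arbiser, A.~Miquel and A.~R\'ios.
The $\lambda$-calculus with constructors: syntax, confluence and separation.
\emph{Journal of Functional Programming}, 19(5), 2009.

\bibitem{BB} C.~B\"ohm and A.~Berarducci.
Automatic synthesis of typed $\Lambda$-programs on term algebras.
\emph{Theoretical Computer Science}, 39, 1985.

\bibitem{Colson} L.~Colson.
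About primitive recursive algorithms.
\emph{Theoretical Computer Science}, 83, 1991.

\bibitem{CF} L.~Colson and D.~Fredholm.
System~T, call-by-value and the minimum problem.
\emph{Theoretical Computer Science}, 206, 1998.

\bibitem{DLA} U.~Dal~Lago and B.~Accattoli.
Encoding Turing machines into the deterministic lambda-calculus.
arXiv:1711.10078, 2017.

\bibitem{David} R.~David.
The Inf function in the system~F.
\emph{Theoretical Computer Science}, 135, 1994. Also HAL hal-00385177.

\bibitem{GLT} J.-Y.~Girard, Y.~Lafont and P.~Taylor.
\emph{Proofs and Types}. Cambridge University Press, 1989.

\bibitem{HL} R.~Harper and M.~Lillibridge.
Explicit polymorphism and CPS conversion. In \emph{POPL}, 1993.

\bibitem{JS} C.~Jenkins and A.~Stump.
Monotone recursive types and recursive data representations in Cedille.
arXiv:2001.02828, 2020.

\bibitem{KT} H.~Kaplan and R.~E.~Tarjan.
Purely functional, real-time deques with catenation.
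\emph{Journal of the ACM}, 46(5), 1999.

\bibitem{Krivine} J.-L.~Krivine.
Un algorithme non typable dans le syst\`eme~F.
\emph{Comptes Rendus de l'Acad\'emie des Sciences de Paris}, 304, 1987.

\bibitem{MP} J.~C.~Mitchell and G.~D.~Plotkin.
Abstract types have existential type.
\emph{ACM Transactions on Programming Languages and Systems}, 10(3), 1988.

\bibitem{Okasaki} C.~Okasaki.
\emph{Purely Functional Data Structures}. Cambridge University Press, 1998.

\bibitem{Parigot} M.~Parigot.
On the representation of data in lambda-calculus.
In \emph{CSL~'89}, LNCS~440, 1990.

\bibitem{Petit} B.~Petit.
Semantics of typed lambda-calculus with constructors.
\emph{Logical Methods in Computer Science}, 7(1:2), 2011.

\bibitem{Plotkin} G.~D.~Plotkin.
Call-by-name, call-by-value and the $\lambda$-calculus.
\emph{Theoretical Computer Science}, 1, 1975.

\bibitem{SU} Z.~Sp{\l}awski and P.~Urzyczyn.
Type fixpoints: iteration vs.\ recursion. In \emph{ICFP}, 1999.

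\bibitem{SF} A.~Stump and P.~Fu.
Efficiency of lambda-encodings in total type theory.
\emph{Journal of Functional Programming}, 26, 2016.

\end{thebibliography}

\end{document}
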